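\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\begin{document}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\al}{\alpha}
\newcommand{\E}{\mathcal E}
\newcommand{\vv}{\mathbf v}
\def\Re{{\sf Re}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Basins of quasi-parabolic one-resonant germs]{The basins of attraction of quasi-parabolic one-resonant biholomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the basins of attraction of a non-degenerate, dynamically separating, quasi-parabolic one-resonant germ of $\C^{n+1}$ in normal form. They correspond to certain sinks, centers and petals of a vector field in one variable. In particular, the sufficient conditions of Bracci and Rong are necessary in their class, and we find the exact number of basins for every separation order.
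\end{abstract}

\maketitle

\section{Introduction}

Consider a holomorphic germ $F:(\C^{n+1},O)\to(\C^{n+1},O)$ whose differential has eigenvalues $1,\lambda_1,\ldots,\lambda_n$. We ask when an open set of orbits converges to $O$, and in how many ways.

For germs tangent to the identity, Hakim \cite{H} and Vivas \cite{V} constructed such sets along characteristic directions. Spiral domains, which have no tangent direction, go back to Rivi and are studied in \cite{ABT,BT}. Flower theorems for some reduced germs are proved in \cite{LR,M}.

The germ is \textit{quasi-parabolic} if the $\lambda_j$ have modulus one and are not roots of unity. Parabolic curves and manifolds for these germs were found by Bracci and Molino \cite{BM} and by Rong \cite{R1,R2}. The orbits asymptotic to a formal curve are described in \cite{LRSV}.

Resonances are another source of basins, as shown by Bracci and Zaitsev \cite{BZ} and then in \cite{BRZ,RV}. For certain one-resonant germs satisfying an arithmetic condition, the converging orbits are classified in \cite{BRS,Re}, and sectorial normalizations are obtained in \cite{CS}.

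Bracci and Rong \cite{BR} combined the two situations. Use coordinates $(z,w)\in\C\times\C^n$. A quasi-parabolic germ is \textit{one-resonant} if there is $\al\in\N^n\setminus\{0\}$ such that, with $u:=w^\al$, the relation $\lambda^\beta=\lambda_j$ holds exactly when $w^\beta=w_ju^h$ for some $h\geq0$. Suppose that $F$ has finite order $\nu(F)=p+1$ and is dynamically separating. Poincar\'e--Dulac normalization and finitely many blow-ups bring it to the form
\begin{equation}\label{normal}
\left\{\begin{aligned}
z_1&=z-\tfrac1p z^{p+1}+z^{p+2}f(z,u)+z^\mu R_0(z,w),\\
w_{j,1}&=\lambda_jw_j\bigl(1-g_j(z,u)\bigr)+z^\mu R_j(z,w),\quad 1\le j\le n,
\end{aligned}\right.
\end{equation}
where $f,g_j,R_j$ are holomorphic, $g_j(z,0)=O(z^p)$, and $\mu$ is as large as we wish (see \cite[Section 2]{BR}). We study germs in this form. For those considered in \cite{BR},
\begin{equation}\label{two}
g_j=b_jz^p+a_jz^lu^k+O(z^{p+1})+O(z^{l+1}u^k)+O(z^lu^{k+1}),
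\end{equation}
with $l\ge0$ and $k=\rho(F)\ge1$. In \cite{BR} each component has its own exponent $l_j$; here $l=\min l_j$, and $a_j=0$ if $l_j>l$. We have also divided their coefficients by $\lambda_j$. Put
\[
A=\sum\al_ja_j,\qquad B=\sum\al_jb_j,\qquad \theta=1-\frac lp-kB.
\]

The main theorem of \cite{BR} assumes that all $b_j$ vanish, that $l_1=\cdots=l_n\le p$, that $A\neq0$, and that $\Re(a_j/A)>0$ for all $j$. It gives $k$ disjoint \textit{attracting domains}, that is, forward invariant open sets on which the iterates converge to $O$. The number is raised to $pk$ when $l=0$ or $l=p$. The cases of unequal $l_j$ and of $l>p$ are left open there.

We count \textit{basins}, meaning grand orbits of components of the interior of the local stable set (see Section \ref{S2}). Each basin is an attracting domain, and a germ without basins has no attracting domain. Our first result covers all values of the $l_j$ and the $b_j$.

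\begin{theorem}\label{T:Main}
Let $F$ be given by \eqref{normal} and \eqref{two}, with $A\ne0$ and $\mu$ large in terms of $p,l,k,\al,a_j,b_j$. Consider the following conditions.
\begin{itemize}
\item[(I)] $\theta\neq0$, $\Re\theta\le0$, and $\Re b_j>0$ for all $j$.
\item[(II)] Either $\theta\ne0$, $\Re\theta\ge0$, and $\Re\bigl(b_j+\frac{\theta a_j}{kA}\bigr)>0$ for all $j$; or $\theta=0$, and each $j$ satisfies $\Re b_j>0$ or $\Re b_j=0<\Re(a_j/A)$.
\end{itemize}
The number of basins of $F$ is exactly $p$ if only {\rm(I)} holds, $pk$ if only {\rm(II)} holds, $p(k+1)$ if both hold, and $0$ if neither holds.
\end{theorem}

\begin{corollary}\label{C:Main}
Assume moreover that all $b_j$ vanish, i.e.\ that $F$ is degenerately dynamically separating. Then $F$ has a basin if and only if $l_1=\cdots=l_n\le\nu(F)-1$ and $\Re(a_j/A)>0$ for all $j$. In that case it has exactly $(\nu(F)-1)\rho(F)$ basins.
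\end{corollary}

We deduce these statements from one which does not assume \eqref{two}. In Section \ref{S2} we attach to $F$ a vector field $P(X)\partial_X$ in one variable. We call its sinks, centers and attracting directions \textit{ends}, and single out the \textit{admissible} ones by an explicit condition.

\begin{theorem}\label{T:General}
Let $F$ be a non-degenerate germ of the form \eqref{normal}, with $\mu$ large. Then the basins of $F$ are in bijection with the pairs $(\zeta,\E)$, where $\zeta^p=1$ and $\E$ is an admissible end.
\end{theorem}

The basins attached to sinks, to multiple zeros and to centers are analogous to the domains of \cite{H}, of \cite{V}, and of \cite{ABT,BT}, respectively. The main work is to exclude all other basins. We do this by a normal family argument and a lower bound for the Jacobian. No arithmetic condition on the $\lambda_j$ is needed.

\begin{remark}
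The resonant terms matter even when the $b_j$ are non-zero. If $l<p$, all $a_j$ are equal, and all $b_j$ equal the same negative number, there are $pk$ basins. If $l<p$, the $b_j$ are small and positive, and some $\Re(a_j/A)$ is negative, there are none.
\end{remark}

\begin{remark}
The construction of attracting domains needs neither non-degeneracy nor, in many cases, blow-ups (Proposition \ref{P:formal}). We do not classify the basins of degenerate germs. Remark \ref{R:deg} shows that our invariants do not determine their number.
\end{remark}

\section{Dynamically separating one-resonant biholomorphisms}\label{S2}

Let $F$ be as in \eqref{normal}, and write $g_j=\sum g_{j,i,h}z^iu^h$. The \textit{weight} $\omega\ge0$ is the least number such that $i+h\omega\ge p$ for every monomial occurring in $g_1,\ldots,g_n$. It is rational; let $q\ge1$ be its denominator. Set
\[
\kappa_j(X)=\sum_{i+h\omega=p}g_{j,i,h}X^h,\qquad P(X)=X\Bigl(\frac\omega p-\sum_j\al_j\kappa_j(X)\Bigr).
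\]
These are polynomials if $\omega>0$, and germs at $0$ if $\omega=0$.

When $\omega>0$, let $k=\max\deg\kappa_j$, let $l=p-k\omega$, and let $-A$ be the coefficient of $X^{k+1}$ in $P$. We say that $F$ is \textit{non-degenerate} if $\omega=0$, or if $\omega>0$, $A\neq0$ and every $g_j$ is divisible by $z^l$.

Let $X_*$ be an isolated zero of $P$; if $\omega=0$ we only consider $X_*=0$. If $X_*$ is simple and $\Re P'(X_*)\le0$, it counts as one \textit{end}, and we put $X(s)\equiv X_*$. If $X_*$ has multiplicity $\sigma+1\ge2$, each of its $\sigma$ attracting directions is an \textit{end}, and $X(s)$ denotes a solution of $\dot X=P(X)$ tending to $X_*$ in that direction. An end is \textit{admissible} if
\begin{equation}\label{adm}
\lim_{s\to+\infty}\Re\int_0^s\kappa_j(X(s'))\,ds'=+\infty\qquad\text{for all }j.
\end{equation}
By \eqref{Hint} below, the choice of $X(s)$ is irrelevant. At a simple zero, \eqref{adm} means that $\Re\kappa_j(X_*)>0$ for all $j$.

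Throughout, ``$\mu$ large'' means larger than a constant depending only on $p,\al,\omega$ and the $\kappa_j$. If $\omega=0$, it depends on the $\kappa_j$ only through the $\kappa_j(0)$.

Fix any sufficiently small polydisc $U$ centered at $O$. Let $W$ be the set of points whose orbit stays in $U$ and tends to $O$. Let $W^*=W\setminus\{z=0\}$, and let $\Omega$ be the interior of $W$. The map $F$ sends each component of $\Omega$ into a component. Two components are equivalent if some forward images of them lie in a common component. A \textit{basin} is the union of an equivalence class. By Baire's theorem, every attracting domain has an iterate meeting $\Omega$.

The index $m$ denotes the value at the $m$-th iterate, as in $z_m,w_{j,m},u_m$. By Montel's theorem, $F^m\to O$ locally uniformly on $\Omega$. Since $\partial z_m/\partial z=1$ on $\{z=0\}$, it follows that $\Omega\subset W^*$.

The variable $t=z^{-p}$ satisfies
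\begin{equation}\label{t}
t_1=t+1+O(z).
\end{equation}
Put $\eta=1/(2pq)$. For a given $\zeta$ with $\zeta^p=1$, let
\[
\Delta_m=\{\zeta t^{-1/p}:\ |t-m|<m^{1-\eta}\}.
\]
On $\Delta_m$ we have $z^p=1/m+O(m^{-1-\eta})$. For large $m$, \eqref{t} shows that $z\in\Delta_m$ implies $z_1\in\Delta_{m+1}$. Along an orbit in $W^*$ it gives $t_m\sim m$, and then $t_m-m=o(m^{1-\eta})$. Hence there is one $\zeta$ such that $z_m\in\Delta_m$ for all large $m$. This is uniform on every ball $D\Subset\Omega$.

Fix a branch of $\log z$ on a sector around the ray through $\zeta$, and put
\[
X=u/z^\omega .
\]
As long as $X$ is bounded,
\begin{equation}\label{bdd}
g_j=z^p\kappa_j(X)+O(|z|^{p+1/q}),\qquad X_1=X+z^pP(X)+O(|z|^{p+1/q}).
\end{equation}
Thus, if also $z\in\Delta_m$,
\begin{equation}\label{euler}
\begin{aligned}
X_1&=X+P(X)/m+O(m^{-1-\eta}),\\
w_{j,1}&=\lambda_jw_j\bigl(1-\kappa_j(X)/m+O(m^{-1-\eta})\bigr)+O(m^{-\mu/p}).
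\end{aligned}
\end{equation}
The first line is Euler's scheme for $\dot X=P(X)$ in the time $\log m$. So the limit set of a bounded sequence $X_m$ is invariant under the forward flow. Along any orbit in $W^*$, bounded or not, the steps are small: $X_{m+1}-X_m=o(1+|X_m|)$.

Now let $\omega>0$ and let $F$ be non-degenerate. We need estimates for all $X$. Set
\[
E=|z|^p(1+|X|^k)(|z|^{1/q}+|u|).
\]
A monomial $z^iu^h$ of $g_j$ with $i+h\omega>p$ is $O(|z|^{p+1/q}(1+|X|^k))$ if $h\le k$, and is divisible by $z^lu^{k+1}=z^pX^ku$ if $h>k$. Since also $|z^pX^k|\le|u|$, we get
\begin{equation}\label{global}
g_j=z^p\kappa_j(X)+O(E),\quad u\,\partial_ug_j=z^pX\kappa_j'(X)+O(E),
\end{equation}
and any product of two such quantities is $O(E)$. Therefore $X_1=X+z^pP(X)+O((1+|X|)E)$. Where $|P(X)|$ is bounded below, integration along the segment from $X$ to $X_1$ gives
\begin{equation}\label{time}
\int_X^{X_1}\frac{dX}{P}=z^p\bigl(1+O(|z|^{1/q}+|u|)\bigr).
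\end{equation}

\section{Construction of the basins}\label{S3}

Non-degeneracy is not used in this section. Fix $\zeta$ and an end $\E$ at $X_*$. We attach to $\E$ a simply connected domain $Z$, a coordinate $\phi$ on $Z$, functions $Y_m$, and a number $r_*\in(0,\infty]$.

If $X_*$ is simple, $\phi$ is the linearizing coordinate, given by $P\phi'=P'(X_*)\phi$ and $\phi'(X_*)=1$. It maps $Z$ onto $\{|\phi|<r_*\}$, and we put $Y_m=\phi$. For a sink, and whenever $\omega=0$, we take $r_*$ small. For a center with $\omega>0$, we let $Z$ be the union of the interiors of the periodic trajectories around $X_*$.

We recall why this last choice makes sense (cf.\ \cite{BD}). On the interior of a periodic trajectory the flow is a periodic group of automorphisms. So it is conjugate to a group of rotations of a disc, and its only zero there is a center. Nearby trajectories are periodic too, by the identity principle. In particular, every periodic trajectory lies in the domain $Z$ of a center.

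If $P=\gamma(X-X_*)^{\sigma+1}+\cdots$ with $\sigma\ge1$ and $\gamma\neq0$, put
\begin{equation}\label{xi}
\xi=-\frac1{\sigma\gamma(X-X_*)^\sigma}.
\end{equation}
Let $Z$ be the component of $\{\Re\xi>R_0\}$ in the direction $\E$, with $R_0$ large, and let $\phi$ be a primitive of $1/P$ on $Z$. Since $d\phi/d\xi=1+O(|X-X_*|)$, the function $\phi$ is injective, $\phi\sim\xi$, and $\phi(Z)$ contains the disc $|\phi-s|<s/2$ for large $s>0$. We put $Y_m=\phi-\log m$ and $r_*=\infty$.

Different ends have disjoint domains $Z$, and $0\in Z$ only if $X_*=0$ is simple. Let $H_j$ be a primitive of $(\kappa_j-\kappa_j(X_*))/P$ on $Z$. For $0<r<r_*$ define
\[
Z_m(r)=\{X\in Z:|Y_m(X)|<r-m^{-\eta/4}\},\qquad I_{j,m}=m^{\kappa_j(X_*)}e^{H_j(X)}w_j.
\]
At a simple zero, $H_j$ is bounded on $Z_m(r)$. At a multiple zero, $dH_j/d\phi=\kappa_j-\kappa_j(X_*)$ tends to $0$. So in both cases, uniformly on $Z_m(r)$, we have $H_j=o(\log m)$ and
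\begin{equation}\label{Hint}
\kappa_j(X_*)\log m+H_j(X)=\int_0^{\log m}\kappa_j(X(s))\,ds+O(1).
\end{equation}
The first two derivatives of $\phi$ and $H_j$ are $O((\log m)^3)$ near $Z_m(r)$. Hence \eqref{euler} and Taylor's formula give, for $(z,w)\in U$ with $z\in\Delta_m$ and $X\in Z_m(r)$,
\begin{align}
|Y_{m+1}(X_1)|&\le|Y_m(X)|+O(m^{-1-\eta/2}),\label{Y}\\
I_{j,m+1}\circ F&=\lambda_j\bigl(1+O(m^{-1-\eta/2})\bigr)I_{j,m}+O(m^{\Re\kappa_j(X_*)+1-\mu/p}).\label{I}
\end{align}
For \eqref{Y} at a simple zero we used $|1+P'(X_*)/m|\le1+O(m^{-2})$. Since $m^{-\eta/4}-(m+1)^{-\eta/4}\gg m^{-1-\eta/2}$, it follows that $X_1\in Z_{m+1}(r)$ for large $m$.

A point of $W^*$ has \textit{type} $(\zeta,\E)$ if, for some $r<r_*$ and all large $m$, we have $z_m\in\Delta_m$ and $X_m\in Z_m(r)$. By what we just saw, it suffices that this hold for one sufficiently large $m$. A point has at most one type, and $Q$ and $F(Q)$ have the same type.

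\begin{lemma}\label{L:limit}
If $Q$ has type $(\zeta,\E)$, the limits
\[
c_j(Q)=\lim_{m\to\infty}\lambda_j^{-m}I_{j,m}(F^m(Q))
\]
exist. If $\E$ is not admissible, then $w_{j,m}=O(m^{3-\mu/p})$ for some $j$.
\end{lemma}

\begin{proof}
The errors in \eqref{I} are summable, so the limits exist. If $c_j(Q)=0$, summing from $m$ to $\infty$ gives $I_{j,m}(F^m(Q))=O(m^{\Re\kappa_j(X_*)+2-\mu/p})$, and so $w_{j,m}=O(m^{3-\mu/p})$. If \eqref{adm} fails for $j$, then by \eqref{Hint} the factor $m^{\kappa_j(X_*)}e^{H_j(X_m)}$ is bounded along a subsequence. As $w_{j,m}\to0$, we get $c_j(Q)=0$.
\end{proof}

\begin{proposition}\label{P:exist}
If $\E$ is admissible, the set $\Omega_{\zeta,\E}$ of points of type $(\zeta,\E)$ is open, non-empty, and contained in a single basin.
\end{proposition}

\begin{proof}
For $r<r_*$ and $R$ large, let
\[
V_m=\{(z,w):\ z\in\Delta_m,\ X\in Z_m(r),\ |I_{j,m}|<R-m^{-\eta/4}\text{ for all }j\}.
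\]
By \eqref{adm} and \eqref{Hint}, these open sets shrink to $O$. By \eqref{Y} and \eqref{I}, $F(V_m)\subset V_{m+1}$ for large $m$. So $V_m\subset\Omega_{\zeta,\E}\cap\Omega$. Conversely, if $Q\in\Omega_{\zeta,\E}$, Lemma \ref{L:limit} shows that $F^m(Q)\in V_m$ for suitable $r,R$ and all large $m$. Thus $\Omega_{\zeta,\E}$ is open.

It remains to describe $V_m$. Write $I=(I_{1,m},\ldots,I_{n,m})$ and $H=\sum\al_jH_j$.

Suppose first that $X_*=0$ is simple. The logarithmic derivative of $Xe^H$ is $P'(0)/P$, so $Xe^H$ is a constant multiple of $\phi$. Hence $I^\al=h_m(z)\phi(X)$, with $h_m$ holomorphic and nowhere zero. The map $(z,w)\mapsto(z,I)$ identifies $V_m$ with
\[
\{z\in\Delta_m,\ |I_{j,m}|<R-m^{-\eta/4},\ |I^\al|<(r-m^{-\eta/4})|h_m(z)|\}.
\]
This set is non-empty and connected, and the claim follows.

In all other cases $\sum\al_j\kappa_j(X_*)=\omega/p$. Then $H'=-1/X$, and
\[
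I^\al=c\,m^{\omega/p}z^\omega
\]
with a constant $c\ne0$. The right-hand side tends to $c\zeta^\omega$ uniformly on $\Delta_m$. The map $(z,w)\mapsto(z,X,I)$ identifies $V_m$ with the part of
\[
\Delta_m\times Z_m(r)\times\{|I_{j,m}|<R-m^{-\eta/4}\text{ for all }j\}
\]
where this relation holds. For large $R$ it is non-empty. It has $d=\gcd(\al)$ components, one for each choice of the $d$-th root $I^{\al/d}$. Indeed, once the root and $z$ are fixed, the possible logarithms of the coordinates with $\al_j>0$ can be taken in a convex set.

Let $Q,Q'\in\Omega_{\zeta,\E}$, and write $c(Q)=(c_1(Q),\ldots,c_n(Q))$. Then $c(Q)^\al=c(Q')^\al=c\zeta^\omega$ and $c_j(F(Q))=\lambda_jc_j(Q)$. By one-resonance, $\lambda^{\al/d}$ is a primitive $d$-th root of unity. After replacing $Q$ by an iterate we may therefore assume that $c(Q)^{\al/d}=c(Q')^{\al/d}$. Then $F^m(Q)$ and $F^m(Q')$ lie in the same component of $V_m$ for suitable $r,R$ and large $m$.
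\end{proof}

\section{Proof of Theorem \ref{T:General}}\label{S4}

Let $F$ be non-degenerate. We must show that every point of $\Omega$ has a type and that its end is admissible.

When $\omega>0$, the sequence $X_m$ may be unbounded, and we first control its excursions. Near $\infty$ the function $1/P$ has a primitive
\[
\tau(X)=\frac{1+O(1/X)}{kAX^k}.
\]
Fix a small $r_0>0$. For $s\le 2r_0$, let $T_s$ be the punctured neighborhood of $\infty$ on which $|\tau|<s$. The function $\tau$ has no zeros there. By \eqref{time}, along an orbit in $W^*$,
\begin{equation}\label{tau}
\tau(X_{m+1})-\tau(X_m)=\frac{1+O(m^{-\eta}+|u_m|)}m\qquad\text{if }X_m\in T_{r_0}.
\end{equation}
Put $\varepsilon_m=m^{-1}(1+|X_m|^k)(m^{-\eta}+|u_m|)$.

\begin{lemma}\label{L:pass}
Let $\omega>0$. Along every orbit in $W^*$, and uniformly on balls $D\Subset\Omega$,
\begin{equation}\label{blocks}
\sum_{N\le m<2N}\frac{|u_m|}m=O(N^{-\eta}),\qquad \sum_{N\le m<2N}\varepsilon_m\to0.
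\end{equation}
Moreover, there is $C$ depending only on $P$ such that each orbit in $W^*$ satisfies, for large $N$,
\begin{equation}\label{sums}
\sum_{m<N}\frac{|X_m|^{k-1}}m+\Bigl|\sum_{m<N}\frac{X_m^k}m\Bigr|\le C\log N,
\end{equation}
where the sums start at an index from which $X_m$ is defined.
\end{lemma}

\begin{proof}
We only consider large indices, and $C$ denotes constants depending only on $P$. Call a \textit{passage} a maximal interval of indices with $X_m\in T_{r_0}$ which contains an index with $X_m\in T_{r_0/2}$. Outside the passages, $|X_m|\le C$.

During a passage, $\tau$ moves by $(1+o(1))/m$ at each step. So a passage is a finite interval $[m',m'']$, at whose endpoints $|\tau|=r_0-o(1)$, and $r_0/2\le\log(m''/m')\le3r_0$. Hence at most $C$ passages meet $[N,2N)$.

As $\Re\tau$ increases by at least $1/(4N)$ at each step in $[N,2N)$, at most $C(1+Ny^{-k})$ indices of this interval have $|X_m|>y$. Also $|X_m|^k\le|z_m|^{-p}\le4N$. Therefore
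\[
\#\{m\in[N,2N):|X_m|>y\}\le CNy^{-k}\qquad\text{for all }y>0.
\]
Integrate in $y$, and denote by $\langle\cdot\rangle$ the average over $[N,2N)$. We obtain
\[
\langle|X|^{k-1}\rangle\le C,\qquad\langle|X|^k\rangle\le C\log N,\qquad\langle|X|^{k+1}\rangle\le C\max_{N\le m<2N}|X_m|.
\]
Since $|u_m|\asymp N^{-\omega/p}|X_m|$ and $\omega/p\ge2\eta$, we get $\langle|u|\rangle=O(N^{-\eta})$ and $\langle|X|^k|u|\rangle=O(\max|u_m|)$. This proves \eqref{blocks} and bounds the first sum in \eqref{sums}.

In a passage, \eqref{tau} gives
\[
\log\frac{\tau(X_{m+1})}{\tau(X_m)}=\frac{kAX_m^k}m+O\Bigl(\frac{|X_m|^{k-1}}m\Bigr)+O(\varepsilon_m),
\]
where the first implied constant depends only on $P$. The polygonal line through the points $\tau(X_m)$ avoids $0$ and is a graph over the real axis. So $\arg\tau$ changes by at most $2\pi$ along any part of it. The change of $\log|\tau|$ is $o(1)$ over a complete passage, and at most $2\log N$ over a passage cut off at $N$. There are at most $C\log N$ passages before $N$, and \eqref{sums} follows.
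\end{proof}

\begin{lemma}\label{L:jac}
There is $K>0$, depending only on the data allowed in the choice of $\mu$, such that every $Q\in W^*$ satisfies $|\det dF^m_Q|\ge m^{-K}$ for large $m$. Almost every $Q\in W^*$ satisfies
\begin{equation}\label{generic}
\min_j|w_{j,m}|\ge m^{-K-1}\qquad\text{for all large }m.
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial z_1/\partial w_j=O(z^{p+2})$. Up to $O(z^\mu)$, the matrix $(\partial w_{j,1}/\partial w_i)$ is a rank one perturbation of a diagonal matrix. Hence
\[
\det dF=\frac{\partial z_1}{\partial z}\,\prod_j\lambda_j(1-g_j)\,\Bigl(1-\sum_j\frac{\al_ju\,\partial_ug_j}{1-g_j}\Bigr)+O(z^{p+2}).
\]
Let $J=\frac{p+1}p+\sum_j(\kappa_j+\al_jX\kappa_j')$. At $F^m(Q)$, the value of $\log|\det dF|$ is $-(\Re J(0)+o(1))/m$ if $\omega=0$. If $\omega>0$, it is $-\Re J(X_m)/m+O(\varepsilon_m)$ by \eqref{global}, and $\deg J\le k$. Summing and using Lemma \ref{L:pass} gives the first claim.

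Let $W_i$ be the set of points where the Jacobian bound holds for all $m\ge i$. The set $\{\min_j|w_j|<m^{-K-1}\}\cap U$ has volume $O(m^{-2K-2})$. Since $F^m$ is injective on $W$, its preimage in $W_i$ has volume $O(m^{-2})$. The Borel--Cantelli lemma gives \eqref{generic}.
\end{proof}

\begin{lemma}\label{L:tri}
There is $\epsilon\in(0,1)$ such that every point of $W^*$ falls into one of the following cases.
\begin{itemize}
\item[(a)] It has a type.
\item[(b)] $X_m-X_*=O(m^{-\epsilon})$, where $P(X_*)=0$, and either $\Re P'(X_*)>0$ or $P'(X_*)=0$.
\item[(c)] $\omega>0$, and $X_m$ is unbounded and accumulates at no zero of $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $X_m$ accumulates at no zero. Then $\omega>0$, because otherwise $X_m=u_m\to0$. If $X_m$ is unbounded, we are in case (c). If it is bounded, its limit set contains a periodic trajectory by the Poincar\'e--Bendixson theorem. This trajectory lies in the domain $Z$ of a center, and (a) holds.

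Now suppose that $X_m$ accumulates at a zero $X_*$. If $X_*$ is a sink or a center, (a) holds. If $P\equiv0$, then $\omega=0$, and \eqref{euler} gives $X_m=O(m^{-\eta})$.

Let $\Re P'(X_*)>0$. By \eqref{euler} there are $c,\delta>0$ such that, for large $m$,
\[
m^{-\eta/2}\le|X_m-X_*|\le\delta\ \Rightarrow\ |X_{m+1}-X_*|\ge(1+c/m)|X_m-X_*|.
\]
An orbit in this range at a late time leaves the disc of radius $\delta$. As the steps are small, it never returns to the disc of radius $\delta/2$. So $|X_m-X_*|<m^{-\eta/2}$ for all large $m$, which is (b).

Finally let $X_*$ be multiple, and let $\xi$ be as in \eqref{xi}. Since $|d\xi/dX|=O(|\xi|^2)$ near $X_*$, \eqref{euler} gives
\begin{equation}\label{xirec}
\xi_{m+1}-\xi_m=\frac{1+O(|X_m-X_*|+m^{-\eta/2})}m\qquad\text{if }R\le|\xi_m|\le m^{\eta/4}.
\end{equation}
Take $R$ so large that the error in the numerator is at most $1/10$ for large $m$. Note that the bound $|\xi_m|\le m^{\eta/4}$ passes from $m$ to $m+1$ in \eqref{xirec}.

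If $|\xi_m|$ crosses from $R$ to $4R$ at a late time, its displacement is nearly horizontal and to the right. So $\Re\xi_m>R$ at the end of the crossing, and $\Re\xi_m$ increases from then on. Since $X_m$ accumulates at $X_*$, we conclude that $|\xi_m|\ge R$ for all large $m$.

If $|\xi_m|>m^{\eta/4}$ for all large $m$, then (b) holds. Otherwise \eqref{xirec} applies for all large $m$, so $\xi_m\sim\log m$, and $X_m$ stays in the domain $Z$ of one end. There $\phi(X_{m+1})-\phi(X_m)=1/m+O(m^{-1-\eta/2})$. Thus $Y_m(X_m)$ is bounded, and (a) holds.
\end{proof}

We use Zalcman's lemma \cite{Z} in the following form, obtained by applying Marty's criterion on complex lines. Let $h_m$ be holomorphic functions on a ball $D$ which do not form a normal family of maps to the Riemann sphere. Then there are $m_i\to\infty$ and affine maps $\ell_i:\C\to\C^{n+1}$, converging to a constant in $D$, such that $h_{m_i}\circ\ell_i$ converges locally uniformly to a non-constant entire function $h$.

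\begin{lemma}\label{L:normal}
Let $D\Subset\Omega$ be a ball. The sequence $X_m$ is normal on $D$. If it converges uniformly to an isolated multiple zero $X_*$, then $(\log m)/\xi_m$ is normal on $D$ as well.
\end{lemma}

\begin{proof}
The first claim is clear if $\omega=0$. Let $\omega>0$, and suppose it fails. Apply Zalcman's lemma to $h_m=X_m$. By Picard's theorem there is $x_0$ with $h(x_0)\in T_{r_0}$ and $\tau(h(x_0))=-s$, for some $s\in(0,r_0/2)$.

Let $m_i'=\lfloor e^sm_i\rfloor$. On a small disc around $x_0$, \eqref{tau} shows that $X_m\circ\ell_i$ stays in $T_{r_0}$ for $m_i\le m\le m_i'$, and that
\[
\tau(X_{m_i'}\circ\ell_i)\to\tau\circ h+s
\]
uniformly. The limit is non-constant and vanishes at $x_0$, while the functions on the left have no zeros. This contradicts Hurwitz's theorem.

For the second claim take $h_m=(\log m)/\xi_m$, which is holomorphic. Choose $x_0$ with $h(x_0)=-1/s$ for some $s>0$, and let $m_i'=\lfloor m_i^{1+s}\rfloor$. By \eqref{xirec}, the zero-free functions $(\xi_{m_i'}\circ\ell_i)/\log m_i$ converge to $1/h+s$ near $x_0$. This is the same contradiction.
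\end{proof}

\begin{lemma}\label{L:cone}
No ball $D\Subset\Omega$ has either of the following properties:
\begin{itemize}
\item[(1)] every point of $D$ is in case {\rm(b)};
\item[(2)] a subsequence $X_{m_i}$ tends to $\infty$ uniformly on $D$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose otherwise. We first define holomorphic $1$-forms $\chi_m$ on a smaller ball such that, at each point,
\begin{equation}\label{decay}
\chi_m=O(m^{-\epsilon}).
\end{equation}
We may assume that $\epsilon\le\eta$.

In case (1), by Baire's theorem we can shrink $D$ so that (b) holds uniformly, for one zero $X_*$. Take $\chi_m=dX_m$. Then \eqref{decay} follows from Cauchy's estimates.

In case (2) every point is in case (c). By Baire's theorem we can shrink $D$ so that $|P(X_m)|$ is bounded below on $D$ for all large $m$. Take $\chi_m=dX_m/P(X_m)$. Then $\chi_{m+1}-\chi_m=dS_m$, where $S_m=\int_{X_m}^{X_{m+1}}dX/P$. By \eqref{time} and \eqref{blocks},
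\[
\sum_{m\ge N}|S_m-1/m|=O(N^{-\eta})
\]
uniformly on $D$. Moreover $\chi_{m_i}=d(\tau\circ X_{m_i})\to0$. Cauchy's estimates again give \eqref{decay}.

We now contradict \eqref{decay} at a point $Q\in D$ satisfying \eqref{generic}. Put $\psi_m=dt_m/t_m$ and $L=(|\al|+1)(K+1)+3$.

Dropping the $R_j$ in \eqref{normal} yields a map $\Phi$ of the two variables $(z,u)$, which we write in the coordinates $(\log t,X)$. The difference between $(\log t_{m+1},X_{m+1})$ and $\Phi(\log t_m,X_m)$ is holomorphic on $D$. It is $O(m^{-(\mu-1-\omega)/p})$, hence $O(m^{-L})$, and so is its differential at $Q$.

The estimates \eqref{t}, \eqref{bdd} and \eqref{time} hold for $\Phi$ too. They read $\log t_1=\log t+1/t+O(|t|^{-1-\eta})$ and, in cases (1) and (2) respectively,
\[
X_1=X+\frac{P(X)}t+O(|t|^{-1-\eta}),\qquad \int_X^{X_1}\frac{dX}P=\frac{1+O(|t|^{-\eta}+|u|)}t .
\]
They are valid on a bidisc $|\log(t/t_m)|<c$, $|X-X_m|<c(1+|X_m|)$, with $c>0$ small and independent of $m$. In case (2) we have $|u|\asymp|u_m|$ on this bidisc, and $|P(X_m)|/(1+|X_m|)=O(1+|X_m|^k)$.

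Differentiate, using Cauchy's estimates on the bidisc. For a tangent vector $\vv$ at $Q$, the column vector $y_m=(\psi_m(\vv),\chi_m(\vv))$ satisfies
\[
y_{m+1}=\Bigl(1+\frac Mm\Bigr)y_m+O(\varepsilon_m'|y_m|)+O(m^{-L}\|\vv\|).
\]
Here, in cases (1) and (2) respectively,
\[
M=\begin{pmatrix}-1&0\\0&P'(X_*)\end{pmatrix},\ \ \varepsilon'_m=o(1/m);\qquad
M=\begin{pmatrix}-1&0\\-1&0\end{pmatrix},\ \ \varepsilon_m'=\varepsilon_m.
\]
In both cases the sum of the $\varepsilon_m'$ over $[N,2N)$ tends to $0$. Hence, uniformly in $\vv$,
\[
y_{2N}=2^My_N+o(|y_N|)+O(N^{1-L}\|\vv\|).
\]
The matrix $2^M$ is lower triangular. Its first diagonal entry is $1/2$, and the second has modulus at least $1$. Thus, for a small $\delta>0$ and large $N$, the inequalities
\begin{equation}\label{cone}
|\psi_N(\vv)|\le\delta|\chi_N(\vv)|,\qquad\|\vv\|\le N^{L-2}|\chi_N(\vv)|
\end{equation}
imply $|\chi_{2N}(\vv)|\ge2^{-\epsilon/2}|\chi_N(\vv)|$, and they imply \eqref{cone} with $2N$ in place of $N$. By iteration this contradicts \eqref{decay}, provided that \eqref{cone} holds for some large $N$ and some $\vv\neq0$.

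Choose $j$ with $\al_j>0$, and let $\vv=(dF^N_Q)^{-1}(\partial/\partial w_j)$. Then $\psi_N(\vv)=0$. The differentials $dF^N_Q$ are bounded, so $\|\vv\|=O(N^K)$ by Lemma \ref{L:jac}. Also $|dX_N(\vv)|=\al_j|X_N/w_{j,N}|\ge|X_N|$. In case (1), \eqref{generic} gives
\[
|\chi_N(\vv)|\ge|u_N|\ge N^{-|\al|(K+1)}.
\]
In case (2), $|\chi_N(\vv)|\ge|X_N/P(X_N)|\ge c'/N$ for some $c'>0$. So \eqref{cone} holds for large $N$.
\end{proof}

We can now finish the proof. Let $D\Subset\Omega$ be a ball.

The sequence $X_m$ is locally bounded on $D$. Otherwise, by Lemma \ref{L:normal} and Hurwitz's theorem, a subsequence would tend to $\infty$ locally uniformly, against Lemma \ref{L:cone}. So case (c) does not occur in $D$.

Suppose that $Q\in D$ is in case (b), at a zero $X_*$. By equicontinuity there is a ball $D'$ around $Q$ on which $X_m$ stays, for large $m$, in a small disc around $X_*$. An orbit whose end lies at another zero accumulates at that zero or along a periodic trajectory surrounding it. So every point of $D'$ is in case (b) at $X_*$, or has an end at $X_*$.

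The second possibility requires $X_*$ to be an isolated multiple zero. Then $X_m\to X_*$ on $D'$, uniformly after shrinking $D'$. The functions $(\log m)/\xi_m$ tend to $0$ at points in case (b), and to $1$ at the other points. By Lemma \ref{L:normal} the limit is continuous, so it vanishes identically. Thus all points of $D'$ are in case (b), against Lemma \ref{L:cone}.

Hence every point of $D$ has a type. The type is locally constant on $D$, because it is guaranteed by the open condition $X_m\in Z_m(r)$ for one large $m$. So it is constant on $D$. Its end is admissible, since otherwise Lemma \ref{L:limit} would contradict \eqref{generic} on all of $D$, as $\mu/p>K+4$.

Therefore $\Omega$ is the disjoint union of the open invariant sets $\Omega_{\zeta,\E}$ with $\E$ admissible. Each is a union of basins, and by Proposition \ref{P:exist} each is exactly one basin. This proves Theorem \ref{T:General}.

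\section{Proof of Theorem \ref{T:Main}}

Suppose first that $l<p$. Then $\omega=(p-l)/k$, the germ is non-degenerate, and
\[
\kappa_j=b_j+a_jX^k,\qquad kP(X)=X(\theta-kAX^k).
\]
Let $\theta\ne0$. At the origin, $P'=\theta/k$ and $\kappa_j=b_j$. So the origin is an admissible end exactly when (I) holds. At each of the other $k$ zeros, $P'=-\theta$ and $\kappa_j=b_j+\theta a_j/(kA)$. So they are admissible ends exactly when (II) holds.

If $\theta=0$, there are $k$ ends, all at the origin. Along them $X(s)^k\sim1/(kAs)$, and
\[
\int_0^s\kappa_j\,ds'=b_js+\int\frac{\kappa_j-b_j}P\,dX=b_js+\frac{a_j}{kA}\log s+O(1).
\]
These ends are admissible exactly when (II) holds.

Now let $l\ge p$, so that $\omega=0$. If $l=p$, the formulas for $\kappa_j$ and $P$ hold up to higher order terms, and the case $\theta=0$ is treated as above. In the remaining cases, the identity
\[
\sum_j\al_j\Bigl(b_j+\frac{\theta a_j}{kA}\Bigr)=\frac1k\Bigl(1-\frac lp\Bigr)
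\]
rules out (II). In these cases $P'(0)=-B$, and $P\equiv0$ if $B=0$. So there is one admissible end if all $\Re b_j>0$, and none otherwise. The first alternative forces $\Re\theta<0$, so it is equivalent to (I).

Theorem \ref{T:Main} now follows from Theorem \ref{T:General}. If all $b_j$ vanish, then (I) fails and $\theta=1-l/p$. Condition (II) then says that $l\le p$ and $\Re(a_j/A)>0$ for all $j$. In particular no $a_j$ vanishes, so all $l_j$ are equal. This proves Corollary \ref{C:Main}.

\medskip

The construction of the sets $V_m$ used only \eqref{euler} and the invariance of the sequence $\Delta_m$. So it also works when $f$ and the error terms in \eqref{two} depend on all of $w$, as the notation of \cite{BR} allows. It gives in addition the following statement for germs with an arbitrary remainder. For $\omega=1$ it overlaps with results of \cite{BRZ,RV}.

\begin{proposition}\label{P:formal}
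Let $F$ be a quasi-parabolic one-resonant germ with a formal Poincar\'e--Dulac normal form
\[
z_1=z-\tfrac1pz^{p+1}+\hat f(z,u),\qquad w_{j,1}=\lambda_jw_j(1-\hat g_j(z,u)),
\]
where $\hat g_j(z,0)=O(z^p)$. Define $\omega,\kappa_j,P$ from the $\hat g_j$. Assume that $\omega>0$ and that $i+h\omega>p+1$ for every monomial $z^iu^h$ of $\hat f$. If $N_+$ ends satisfy $\Re\kappa_j(X_*)>0$ for all $j$, then $F$ has $pN_+$ disjoint attracting domains.
\end{proposition}

\begin{proof}
Choose holomorphic coordinates in which $F$ agrees with the normal form up to order $N$, and define $V_m$ as in Proposition \ref{P:exist}. On $V_m$ the variable $X$ is bounded, and $\|(z,w)\|\le m^{-\beta}$ for large $m$, with $\beta>0$ independent of $N$. So the remainder is $O(m^{-\mu/p})$ for any prescribed $\mu$, once $N$ is large.

The truncation of $\hat f$ is $O(|z|^{p+1+1/q})$ on $V_m$. Hence $t_1=t+1+O(m^{-2\eta})$, so $z_1\in\Delta_{m+1}$, and \eqref{euler} holds. As before, $V_m\ne\emptyset$ and $F(V_m)\subset V_{m+1}$. The sets $\bigcup_{m\ge m_0}V_m$ are attracting domains. They are disjoint for different pairs $(\zeta,\E)$, because either $z$ or $X$ separates them.
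\end{proof}

\begin{remark}\label{R:deg}
Non-degeneracy cannot be dropped from Theorem \ref{T:General} or Corollary \ref{C:Main}. Let $n=3$ and $\al=(1,1,0)$, and consider
\[
z_1=z-z^2,\quad w_{j,1}=\lambda_jw_j(1-c\,zu)\ \ (j=1,2),\quad w_{3,1}=\lambda_3w_3(1-u).
\]
For every $c$ we have $\omega=1$, $\kappa_1=\kappa_2=0$, $\kappa_3=X$ and $P=X$, so there is no end. If $c=0$, then $|w_1|$ is constant along orbits and there is no basin.

If $c=1/2$, Corollary \ref{C:Main} applies to the first three components. It gives a basin on which $u_m\sim1/\log m$, and there $w_{3,m}\to0$ as well. So the full germ has a basin, although $l_3=0$ and $l_1=l_2=1$.
\end{remark}

\end{document}
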